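\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp convergence rates for the energy-based summation-by-parts method for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rate of the energy-based summation-by-parts (SBP) method of Wang, Appel\"o and Kreiss for the constant coefficient wave equation with Dirichlet boundary conditions. The analysis covers diagonal-norm operators of every accuracy $(2p,p)$, $p\ge2$, in every space dimension. In one dimension the $L^2$ rate is $\min(2p,p+5/2)$, with or without dissipation, if the constant mode is fixed by a quadrature-weighted constraint. The loss of accuracy reported for the energy-conserving method is caused entirely by an unweighted constraint. In two or more dimensions, corner layers lead to the fractional rates $p+2-3/(2p+3)$ without dissipation and $\min(2p,\,p+5/2-3/(4p+6))$ with dissipation. We prove matching lower bounds under nondegeneracy conditions that hold for the standard fourth and sixth order operators.
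\end{abstract}

\section{Introduction}
Acoustic and elastic waves are often simulated by high order finite differences applied to the second order form of the governing equations. Stability is commonly obtained from operators with the summation-by-parts (SBP) property \cite{MN}, combined with simultaneous approximation terms (SAT) at the boundaries \cite{CGA}. With a diagonal norm, an operator of interior order $2p$ has order only $p$ near the boundary. The energy method then guarantees the convergence rate $p+1/2$, whereas one hopes for $p+2$.

Sv\"ard and Nordstr\"om \cite{SN} proved a gain of two orders for energy stable schemes that satisfy certain nullspace conditions. Wang and Kreiss \cite{WK} analyzed the traditional SBP-SAT method of orders two, four and six by normal modes. They showed that the gain depends on the penalty parameter, and that a further half order is gained when the slowly decaying error mode vanishes. Wang, Nissen and Kreiss \cite{WNK} treated two dimensions by diagonalizing a symmetrizable tangential operator.

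The energy-based SBP-SAT method of Wang, Appel\"o and Kreiss \cite{WAK}, modelled on the discontinuous Galerkin method of \cite{AH}, needs no mesh-dependent penalty. It has a dissipation parameter $\beta\le0$. Theorem 2 of \cite{WAK} concerns the fourth order operator on a half line, and gives the rate four for $\beta<0$ and three for $\beta=0$. For the sixth order operator the rates $5.5$ and $5$ were observed. We know of no sharp error estimate for this method at higher order or in higher dimensions.

In this paper, we find the $L^2$ rates for all $p\ge2$ and all dimensions $d$. They depend on the constraint that fixes the constant mode, which the first equation of the method leaves undetermined.
\begin{center}
\begin{tabular}{lll}
\hline
 & $\beta=0$ & $\beta<0$\\ \hline
$d=1$, weighted constraint & $\min(2p,\,p+\frac52)$ & $\min(2p,\,p+\frac52)$\\[2pt]
$d=1$, unweighted constraint & $p+1$ & $p+2$\\[2pt]
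$d\ge2$, weighted constraint & $p+2-\frac3{2p+3}$ & $\min(2p,\,p+\frac52-\frac3{4p+6})$\\[2pt] \hline
\end{tabular}
\end{center}
In \cite{WAK} the unweighted constraint is used in one dimension and the weighted one in the two dimensional diagonalization algorithm. Our results show that the conservative fourth order method converges with rate four in one dimension once the constraint is changed. On a square its rate is exactly $25/7$, so the rate $p+2$ fails. With dissipation, the rate is at least $p+2$ in every dimension.

The proofs use boundary layer correctors in place of normal modes. They also use two tools from finite element theory: the time-integrated energy estimate of Baker \cite{Baker}, and a duality argument of Aubin--Nitsche type.

Section 2 collects properties of SBP operators. Section 3 treats one dimension and Section 4 higher dimensions. Section 5 compares the theory with the experiments in \cite{WAK}, and Section 6 concludes.

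\section{Preliminaries}
Throughout, the exact solution $U$ is smooth up to the boundary for $0\le t\le t_f$, and the grid spacing $h$ is sufficiently small. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $h$ and $t$. Functions are identified with their restrictions to the grid.

\subsection{Summation-by-parts finite difference operators}
Let $x_j=(j-1)h$, $1\le j\le n$, with $h=1/(n-1)$. An SBP approximation of $d^2/dx^2$ has the form
\begin{equation}\label{sbp}
D=H^{-1}(-A-\be_1\bd_1^T+\be_n\bd_n^T).
\end{equation}
Here $H=\operatorname{diag}(H_j)$ is positive definite, $A$ is symmetric, $\be_j$ is the $j$th unit vector, and $\bd_1,\bd_n$ are consistent first derivative stencils at the end points. We set
\[
\ip uw=u^THw,\quad \|u\|^2=\ip uu,\quad a(u,w)=u^TAw,\quad |u|_1^2=a(u,u),\quad (Bw)_j=w_{j+1}-w_j.
\]

\begin{assumption}\label{ass}
There are fixed integers $p\ge2$ and $r$ with the following properties.
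\begin{enumerate}
\item[(i)] Outside two $r\times r$ corner blocks, $H/h$ is the identity and $hA$ is a fixed banded Toeplitz matrix. The vector $\bd_1$ is supported in the first $r$ entries. The corner blocks and $h\bd_1$ do not depend on $h$, and the two ends are mirror images.
\item[(ii)] $D$ is exact for polynomials of degree $p+1$ in all rows, and of degree $2p+1$ in the rows $r<j\le n-r$. The norm $H$ is a quadrature of order $2p$.
\item[(iii)] $w^TAw\gtrsim h^{-1}|Bw|^2$, where $|\cdot|$ is the Euclidean norm.
\end{enumerate}
\end{assumption}

Conditions (i) and (ii) are standard \cite{MN,HZ}. Condition (iii) is the uniform version of the assumption $\operatorname{rank}A=n-1$ in \cite{WAK}, which can fail for special choices of free parameters \cite{EW}.

By consistency, $A1=0$ and $Ax=\be_n-\be_1$. Hence $A=h^{-1}B^TGB$, where $G$ is banded with bounded entries, and (iii) says that $G$ is uniformly positive definite. For the $(4,2)$ operator of \cite{MN}, $G$ has unit row sums and nonpositive off-diagonal entries, so $G\ge I$. For the $(6,3)$ operator, $G$ becomes strictly diagonally dominant when columns $2,3,4$ and their mirror images are multiplied by $3/2$. Both operators therefore satisfy (iii).

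By \cite{DMS}, the entries of the inverse of a positive definite band matrix decay exponentially away from the diagonal, with constants that depend only on the bandwidth and the extreme eigenvalues. Thus
\begin{equation}\label{decay}
|(G^{-1})_{jk}|\lesssim e^{-c_0|j-k|},\qquad c_0>0.
\end{equation}

\subsection{Boundary layers}
Let $V_0$ be the space of grid functions that vanish on the boundary. Define $L:V_0\to V_0$, and $Kg\in V_0$ for any grid function $g$, by
\[
\ip{Lu}w=a(u,w),\qquad a(Kg,w)=\ip gw\qquad\text{for all }w\in V_0.
\]
Then $Lu=-Du$ in rows $2,\dots,n-1$, and $K$ is symmetric with respect to $\ip\cdot\cdot$. For $h\le\lambda\le1$, we call $g$ a \emph{layer of width $\lambda$} if $|g_j|\le Ce^{-c_1x_j/\lambda}$ with $C,c_1>0$ independent of $h$ and $\lambda$. When no width is stated, it is $h$.

\begin{lemma}\label{lem:layer}
If $g$ is a layer of width $\lambda$, then $Kg=\lambda^2g^\sharp+\ip gx(1-x)$, where $g^\sharp$ is a layer of width $\lambda$. In particular,
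\[
\|Kg\|\lesssim\lambda^{5/2}+|\ip gx|\lesssim\lambda^2,\qquad |Kg|_1\lesssim\lambda^{3/2}.
\]
If $\ip g1=\ip gx=0$, then $\ip{Kg}{Dw}=-\ip gw$ for all $w$.
\end{lemma}
\begin{proof}
We have $Hg-\ip g1\be_1=B^T\mathsf f$, where $\mathsf f_k=\sum_{j>k}H_jg_j$ is $\lambda$ times a layer of width $\lambda$. Define $y$ by $By=hG^{-1}\mathsf f$ and $y_n=0$. By \eqref{decay}, $y$ is $\lambda^2$ times a layer of width $\lambda$, and $Ay=Hg-\ip g1\be_1$. Multiplication by $x^T$ gives $y_1=-\ip gx$. Hence $Kg=y+\ip gx(1-x)$. The bounds follow, since $|Kg|_1^2=\ip g{Kg}$. If both moments vanish, then $AKg=Hg$, and \eqref{sbp} gives the last claim.
\end{proof}

The central object of the analysis is the vector $z$ defined by
\[
Az=-\bd_1,\qquad z_n=0.
\]
Its mirror image $\tilde z$ satisfies $A\tilde z=\bd_n$ and $\tilde z_1=0$. Let $m=\lfloor p/2\rfloor$, and let $z^k=K^kz$ for $0\le k\le m$.

\begin{lemma}\label{lem:z}
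We have $z_1=1$, and for all grid functions $w$,
\begin{equation}\label{chain}
\ip z{Dw}=0,\qquad \ip{z^k}{Dw}=-\ip{z^{k-1}}w,\quad 1\le k\le m.
\end{equation}
For $0\le k\le m$, the vector $h^{-2k}z^k$ is a layer that is orthogonal to all polynomials of degree at most $p-1-2k$.
\end{lemma}
\begin{proof}
Since $\bd_1^T1=0$, we have $h\bd_1=B^T\mathsf f$ with a fixed, finitely supported $\mathsf f$. Thus $Bz=-G^{-1}\mathsf f$, and $z$ is a layer. Next, $-z_1=x^TAz=-\bd_1^Tx=-1$. By \eqref{sbp}, $\ip z{Dw}=\bd_1^Tw-z_1\bd_1^Tw=0$. Taking for $w$ the polynomials of degree at most $p+1$ gives the orthogonality for $k=0$.

For $1\le k\le m$, the vector $z^{k-1}$ is orthogonal to $1$ and $x$ by induction. Lemma \ref{lem:layer} gives the layer bound and \eqref{chain}. Inserting polynomials of degree at most $p+1-2k$ into \eqref{chain} completes the induction.
\end{proof}

The entries of $z$ converge exponentially fast as $n\to\infty$, because padding $z$ with a zero solves the next larger system up to an exponentially small residual. We define
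\[
\mu=\lim\frac{\ip z{x^p}}{p!\,h^{p+1}},\qquad \nu=\lim\frac{\|z\|^2}h,\qquad \sigma=\lim\sum_jz_j.
\]
For the operators of \cite{MN}, solving $Az=-\bd_1$ gives the following values.
\begin{center}
\begin{tabular}{lllll}
\hline
 & $z$ & $\mu$ & $\nu$ & $\sigma$\\ \hline
$(4,2)$ & $1,\,-0.5532,\,0.3343,\,0.0240,\,0.0017,\dots$ & $0.3847$ & $0.8310$ & $0.8069$\\
$(6,3)$ & $1,\,-0.524,\,0.496,\,0.225,\,-0.172,\,-0.020,\,-0.0005,\dots$ & $-0.56$ & $0.94$ & $1.00$\\ \hline
\end{tabular}
\end{center}

\subsection{Accuracy of SBP operators}
We split the truncation error as $T=DU-U_{xx}=T^W+T^E+T^I$. Here $T^W$ and $T^E$ consist of the first and last $r$ rows, and $T^I=O(h^{2p})$. By Taylor expansion, $T^W=h^p\tau\,\p_x^{p+2}U(0,t)+O(h^{p+1})$ with a fixed vector $\tau$. Let
\[
q=\min(2p,\,p+\tfrac52),\qquad s=\min(2p,\,p+3),\qquad \omega=h+|\beta|.
\]
Define the amplitude $c^*(t)$ by
\begin{equation}\label{ode}
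\|z\|^2c^*_t+|\beta|c^*=\gamma:=\ip{T^W}z,\qquad c^*(0)=0.
\end{equation}

\begin{lemma}\label{lem:trunc}
Uniformly in $\beta\le0$,
\begin{gather}
|\ip{T^W}x|\lesssim h^s,\qquad \|KT^W\|\lesssim h^q,\qquad \gamma=-\mu h^{p+1}\p_x^{p+2}U(0,t)+O(h^{p+2}),\label{trunc}\\
|c^*|\lesssim h^{p+1}/\omega,\qquad |c^*_t|+\int_0^{t_f}|c^*_{tt}|\,dt\lesssim h^p.\label{cbound}
\end{gather}
The relations \eqref{trunc} also hold for time derivatives of $U$. If $U$ depends smoothly on further variables, all the bounds hold for derivatives in those variables.
\end{lemma}
\begin{proof}
The first bound is trivial for $p=2$. For $p\ge3$ it suffices to show $\ip\tau x=0$. Let $R=x^{p+2}/(p+2)!$, and let $\Psi$ be smooth, equal to $x$ near $0$ and zero near $1$. By \eqref{sbp} and Assumption \ref{ass}(ii),
\[
h^p\ip\tau x=\ip{DR-R''}\Psi=\ip R{D\Psi}-\ip{R''}\Psi=\int_0^1(R\Psi''-R''\Psi)\,dx+O(h^{2p})=O(h^{2p}).
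\]
The left side is a constant times $h^{p+2}$, so the constant is zero. The second bound now follows from Lemma \ref{lem:layer}. By \eqref{chain}, $\gamma=-\ip{U_{xx}}z+O(h^{2p+1})$, and Taylor expansion with Lemma \ref{lem:z} gives the formula for $\gamma$.

Finally, $c^*=k*\gamma$ with $k(t)=\|z\|^{-2}\exp(-|\beta|t/\|z\|^2)$. On $[0,t_f]$ we have $\int k\lesssim1/\omega$ and $\max k+\int|k'|\lesssim1/h$. Now \eqref{cbound} follows from $c^*_t=k\gamma(0)+k*\gamma_t$ and $c^*_{tt}=k'\gamma(0)+k\gamma_t(0)+k*\gamma_{tt}$.
\end{proof}

\section{The energy-based method in one space dimension}
\subsection{The boundary conditions}
Consider $U_{tt}=U_{xx}+F$ on $[0,1]$ with $U=f$ on the boundary. Write $(u,w)_\p=u_1w_1+u_nw_n$, and let $\p_hw$ be the discrete outward derivative, equal to $-\bd_1^Tw$ and $\bd_n^Tw$ at the two ends. The method of \cite{WAK} reads
\begin{equation}\label{scheme}
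a(u_t-v,\phi)=-(v-f_t,\p_h\phi)_\p,\qquad \ip{v_t}w=\ip{Du+F}w+\beta(v-f_t,w)_\p,
\end{equation}
for all grid functions $\phi$ and $w$, with $\beta\le0$. The initial data are the grid values of $U$ and $U_t$.

The first equation determines $u_t-v$ only up to a constant. The \emph{unweighted constraint} of \cite[Section 3.1]{WAK} is $\sum_j(u_t-v)_j=0$. The \emph{weighted constraint}, which is the analogue of the mean value condition in \cite{AH}, is
\begin{equation}\label{mean}
\ip{u_t-v}1=0.
\end{equation}
We use \eqref{mean} unless stated otherwise. The errors $\xi=u-U$ and $\zeta=v-U_t$ vanish at $t=0$, and
\begin{equation}\label{err}
a(\xi_t,\phi)=-\ip\zeta{D\phi},\qquad \ip{\xi_t-\zeta}1=0,\qquad \ip{\zeta_t}w+|\beta|(\zeta,w)_\p=\ip{D\xi+T}w.
\end{equation}

Let $Pw=w-w_1z-w_n\tilde z$. This is a projection onto $V_0$, and it is bounded in $\|\cdot\|$ because $\|z\|\lesssim h^{1/2}$. The first equation in \eqref{err} says that $A(\xi_t-\zeta)=\zeta_1\bd_1-\zeta_n\bd_n$. Since $\ip z1=\ip{\tilde z}1=0$, we obtain $\xi_t=P\zeta$. In particular, $u$ satisfies the Dirichlet condition exactly.

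By \eqref{chain}, $\ip{D\xi}w=\ip{D\xi}{Pw}=-a(\xi,Pw)$. With $\delta=\int_0^t\zeta$, the error equations therefore become
\begin{equation}\label{delta}
\xi=P\delta,\qquad \ip{\delta_{tt}}w+|\beta|(\delta_t,w)_\p+a(P\delta,Pw)=\ip Tw.
\end{equation}

\begin{remark}
For $\beta=0$, the equation for $\delta$ is, up to exponentially small terms, that of the traditional SBP-SAT method with the penalty at its stability limit. That discretization is singular and has the rate $p+1/2$ only \cite{WK,Eriksson}. The projection $P$ removes the inaccurate component.
\end{remark}

\subsection{Error estimates}
\begin{theorem}\label{thm:1d}
With the weighted constraint,
\[
\max_{0\le t\le t_f}\|u-U\|\lesssim h^{\min(2p,\,p+5/2)}
\]
uniformly in $\beta\le0$. If $\tau_j\ne0$ and $\lim z_k\ne0$ for some $2\le j\le r<k$, then the solution $U=(x+t)^{p+2}/(p+2)!$ has $\max_t\|u-U\|\gtrsim h^{p+5/2}$.
\end{theorem}
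The $(6,3)$ operator satisfies the last condition with $j=2$ and $k=7$. For $p=2$, sharpness follows from Theorem \ref{thm:sharp}(b) below.

\begin{proof}
Let $\tilde c^*$ be the analogue of $c^*$ at $x=1$, and put $\delta'=\delta-z\int_0^tc^*-\tilde z\int_0^t\tilde c^*$. Since $Pz=P\tilde z=0$, the function $\delta'$ satisfies \eqref{delta} with zero initial data and with $T$ replaced by $S^W+S^E+T^I$. Here
\[
S^W=T^W-c^*_tz-|\beta|c^*H^{-1}\be_1,
\]
and $S^E$ is its analogue. By \eqref{ode}, $\ip{S^W}z=0$, and $\ip{S^W}{\tilde z}$ is exponentially small. Hence
\[
\ip{S^W+S^E+T^I}w=a(\rho,Pw)+\ip{T'}w,\qquad \rho=K(S^W+S^E),\qquad \|T'\|\lesssim h^{2p}.
\]
We have $KS^W=KT^W-c^*_tz^1$ and $\|z^1\|\lesssim h^{5/2}$. Lemma \ref{lem:trunc} thus gives $\|\rho\|+\int_0^{t_f}\|\rho_t\|\lesssim h^q$.

Following \cite{Baker}, set $y=\int_0^t(\delta'-\rho)$ and integrate the equation once in time. Since $P\rho=\rho$,
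\[
\ip{y_{tt}}w+|\beta|(y_t,w)_\p+a(Py,Pw)=\Big\langle\int_0^tT'-\rho_t,\,w\Big\rangle,\qquad y(0)=0,\quad y_t(0)=-\rho(0).
\]
Taking $w=y_t$ gives $\|y_t\|\lesssim h^q$. Therefore
\begin{equation}\label{dprime}
\|\delta'\|\lesssim h^q,
\end{equation}
and $\xi=P\delta'$ satisfies the same bound.

For the lower bound, take $w=H^{-1}(z_k\be_j-z_j\be_k)\in V_0$. Then $\ip zw=0$, $\ip Tw=h^p\tau_jz_k$ and $\|w\|\lesssim h^{-1/2}$. Moreover, $\ip{\delta_{tt}}w=\ip{D\xi+T}w$, and $\ip{\delta-\xi}w$ is exponentially small. Multiply this equation by a fixed bump function in $t$ and integrate by parts twice. Since $\|D\|\lesssim h^{-2}$, we get $h^p\lesssim h^{-5/2}\max_t\|\xi\|$.
\end{proof}

The next theorem describes the effect of the unweighted constraint.

\begin{theorem}\label{thm:unw}
The solution with the unweighted constraint is $u+\kappa(t)$, where $u$ is the solution in Theorem \ref{thm:1d} and $\kappa$ is constant in space. With $J(t)=\p_x^{p+2}U(0,t)+(-1)^p\p_x^{p+2}U(1,t)$,
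\[
\kappa(t)=\begin{cases}
\displaystyle-\frac{\sigma\mu}\nu\,h^{p+1}\int_0^t(t-t')J(t')\,dt'+O(h^{p+2}),&\beta=0,\\[8pt]
\displaystyle-\frac{\sigma\mu}{|\beta|}\,h^{p+2}\int_0^tJ(t')\,dt'+O(h^{p+5/2}),&\beta<0\text{ fixed}.
\end{cases}
\]
If $\sigma\mu\ne0$ and $J\not\equiv0$, the rates are therefore exactly $p+1$ and $p+2$, respectively.
\end{theorem}
\begin{proof}
Adding a constant to $u$ does not affect \eqref{scheme}. Since $u_t-v=-\zeta_1z-\zeta_n\tilde z$, the unweighted constraint gives $\kappa=n^{-1}(\sum_jz_j)(\delta_1+\delta_n)$. By \eqref{dprime},
\[
\delta_1+\delta_n=\int_0^t(c^*+\tilde c^*)+O(h^{q-1/2}),\qquad q\ge p+2.
\]
For $\beta=0$, integrate \eqref{ode} twice. For $\beta<0$, integrate it once and use $\|z\|^2c^*=O(h^{p+2})$. In both cases, insert the expansion of $\gamma$ in \eqref{trunc} and its mirror image.
\end{proof}

\section{Error estimates in higher space dimensions}
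Consider $U_{tt}=\Delta U+F$ on $\Omega=[0,1]^d$ with Dirichlet data, and write points as $(x,y)$ with $y=(y_2,\dots,y_d)$. Let $D_i$ and $L_i$ be the operators $D$ and $L$ acting in direction $i$, and let $\bD=\sum D_i$ and $\bL=\sum L_i$. The inner product now has the weight $H\otimes\dots\otimes H$. The form $a$ is the sum of the $d$ forms obtained by replacing one factor $H$ by $A$. The form $(\cdot,\cdot)_\p$ is the sum of the tensor product quadratures over the faces, with norm $\|\cdot\|_\p$. Then
\[
\ip{\bD\phi}w=-a(\phi,w)+(\p_h\phi,w)_\p.
\]
The method is \eqref{scheme} and \eqref{mean} with $\bD$ in place of $D$, and the errors satisfy \eqref{err} with the same change. For $d=2$ this is the method of \cite[Section 4.1]{WAK}, whose equation for the zero eigenmode is \eqref{mean}.

We assume that $|\beta|$ is bounded and define
\begin{equation}\label{ell}
\ell=\Big(\frac{h^{2p+2}}\omega\Big)^{1/(2p+3)},\qquad M=\frac{h^{p+1}}\omega,\qquad \epsilon=\Big(\frac h\ell\Big)^{p+1}.
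\end{equation}
Then $\ell\to0$ and $h/\ell\to0$ as $h\to0$, and
\begin{equation}\label{balance}
h^{p+1}\omega^{-1/2}=\ell^{p+3/2},\qquad \epsilon M=\ell^{p+2},\qquad h^{p+3/2}\lesssim\ell^{p+2}.
\end{equation}

\begin{theorem}\label{thm:md}
For $d\ge2$ and $0\le t\le t_f$,
\[
|u-U|_1\lesssim\ell^{p+2},\qquad \|u-U\|\lesssim h^{2p}+\ell^{p+3}.
\]
In particular, the $L^2$ rate is at least $p+2-\frac3{2p+3}$ for $\beta=0$, and at least $\min(2p,\,p+\frac52-\frac3{4p+6})$ for fixed $\beta<0$.
\end{theorem}

On each face the velocity error contains a layer $z\otimes c^*$, which we must cut off near the boundary of that face. The length $\ell$ balances the truncation error left by the cut-off against the residual that the cut-off creates. We prove the theorem in Sections \ref{sec:ineq}--\ref{sec:dual} and its sharpness in Section \ref{sec:sharp}.

\subsection{Inequalities for grid functions}\label{sec:ineq}
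We use the discrete trace inequalities $h\|w\|_\p^2\lesssim\|w\|^2$ and $\|w\|_\p^2\lesssim\|w\|(\|w\|+|w|_1)$. If $g$ is supported on the boundary, then
\begin{equation}\label{bdry}
|\ip gw|\lesssim h^{1/2}\|g\|\,\|w\|_\p.
\end{equation}
Define $\bK$ as $K$ was defined, now with the $d$-dimensional forms. Let $K_1$ be $K$ acting in the $x$ direction. The operators $L_i$ commute and are positive definite on $V_0$, so
\begin{equation}\label{commute}
\|L_iw\|\le\|\bL w\|,\qquad \|\bK g\|\le\|K_1g\|,\qquad |\bK g|_1^2\le\ip g{K_1g}.
\end{equation}
Let $\Pi$ be the spectral projection of $\bL$ onto the eigenvalues not exceeding $\ell^{-2}$.

\begin{lemma}\label{lem:ineq}
For $w\in V_0$ we have $\|D_iw\|\lesssim\|\bL w\|$ and $\|\p_hw\|_\p^2\lesssim|w|_1\|\bL w\|$. If $w=\Pi w$, then also $\|\bD w+\bL w\|\lesssim(h/\ell)^{p+1/2}\|\bL w\|$.
\end{lemma}
\begin{proof}
By \eqref{commute} and summation over grid lines, it suffices to treat $d=1$. For the last claim, note that the range of $\Pi$ is spanned by products of eigenvectors of $L$ with eigenvalues at most $\ell^{-2}$.

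By \eqref{chain}, $H_1(Dw)_1=\ip z{Lw}$, and similarly at $x=1$. This proves the first bound.

The vector $\mathsf f=GBw/h$ satisfies $h|\mathsf f|^2\lesssim|w|_1^2$ and $\mathsf f_{j-1}-\mathsf f_j=H_j(Lw)_j$. The discrete Sobolev inequality, \eqref{decay} and $|w|_1\lesssim\|Lw\|$ give
\[
\max_j|(Bw)_j/h|^2\lesssim|w|_1\|Lw\|,
\]
which proves the second bound.

If $w=\Pi w$, the last inequality applied to $w'=L^{m+1}w$ gives $|w'_j|\lesssim x_j\ell^{-2m-3/2}\|Lw\|$. Hence
\[
H_1|(Dw)_1|=|\ip{z^m}{w'}|\lesssim h^{2m+2}\ell^{-2m-3/2}\|Lw\|.
\]
Divide by $H_1^{1/2}$ and use $2m\ge p-1$.
\end{proof}

Let $Q=I+\bD\bK$. Then $Qg$ is supported on the boundary, and $Q\bD w=0$ for $w\in V_0$. By Lemma \ref{lem:ineq}, $\|Qg\|\lesssim\|g\|$.

For $h\le\lambda\le1$, we call a smooth function $\Phi$ \emph{$\lambda$-regular} if $\|\Phi\|_{H^k(\Omega)}\le C_k\lambda^{2-k}$ for all $k\ge2$.

\begin{lemma}\label{lem:reg}
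If $\Phi$ is $\lambda$-regular, then
\[
\|D_i\Phi\|\lesssim1,\quad \|\bD\Phi-\Delta\Phi\|\lesssim(h/\lambda)^{p+1/2},\quad \|\p_h\Phi-\p_n\Phi\|_\p\lesssim h\lambda^{-1/2},\quad |\Phi|_1\lesssim\|\Phi\|_{H^1}+\lambda.
\]
\end{lemma}
\begin{proof}
Cover $\Omega$ by cubes of side comparable to $\lambda$. For any smooth $\psi$, the Sobolev inequality gives
\[
\sum_{\text{cubes}}\lambda^d\max|\psi|^2\lesssim\sum_{k\le d}\lambda^{2k}\|\psi\|_{H^k}^2.
\]
Apply this to the derivatives of $\Phi$ that occur in the Taylor remainders. Only a fraction $O(h/\lambda)$ of the points in a cube use boundary stencils, and in $\|\cdot\|_\p^2$ a cube has the weight $\lambda^{d-1}$.
\end{proof}

\subsection{The energy estimate}
The truncation error $T=\bD U-\Delta U$ is the sum of one term like $T^W$ for each face and a remainder with $\|T^I\|\lesssim h^{2p}$.

\begin{lemma}\label{lem:corr}
There are grid functions $\zeta^c(t)$, $\rho(t)\in V_0$ and $g(t)$, with $g$ supported on the boundary, $\zeta^c(0)=0$ and $\ip{\zeta^c}1=0$, such that for all $w$ and $\phi$,
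\begin{gather}
\ip{T-T^I-\zeta^c_t}w-|\beta|(\zeta^c,w)_\p=\ip{g-\bD\rho}w,\label{c1}\\
|\ip{\zeta^c}{\bD\phi}|\lesssim\ell^{p+2}\min\Big(|\phi|_1,\ \ell\sum_i\|D_i\phi\|\Big),\label{c2}\\
\|\rho\|+\int_0^{t_f}\|\rho_t\|\lesssim h^q,\qquad |\rho|_1+\int_0^{t_f}|\rho_t|_1\lesssim h^{p+3/2},\label{c3}\\
\|g\|\lesssim h^{p+1/2}\ell^{1/2}.\label{c4}
\end{gather}
\end{lemma}
\begin{proof}
Each function is a sum over the faces. We construct the term for $x=0$.

\emph{Step 1: the corrector.} Let $c^*(y,t)$ solve \eqref{ode} for each $y$. Let $0\le\eta(y)\le1$ vanish within distance $\ell$ of the boundary of the face and equal $1$ beyond distance $2\ell$, with $k$th derivatives of size $O(\ell^{-k})$. Put $c=\eta c^*$ and $D_y=\sum_{i\ge2}D_i$. The set where $\eta\ne1$ has measure $O(\ell)$. By \eqref{cbound}, for $k\ge1$ and with norms on the face,
\begin{equation}\label{tang}
\|D_y^kc\|+\ell|D_y^kc|_1\lesssim M\ell^{1/2-2k},\qquad \|D_y^kc_t\|+\int_0^{t_f}\|D_y^kc_{tt}\|\lesssim h^p\ell^{1/2-2k}.
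\end{equation}

Lemma \ref{lem:z} gives $|\ip{z^m}{(x/\ell)^i}|\lesssim\epsilon\ell^{2m+1}$ for $i=0,1$. For odd $p$ this uses $\ip{z^m}1=0$. Let $b$ be the grid function that is affine on $(0,\ell]$, zero elsewhere, and has the same inner products with $1$ and $x$ as $z^m$. The Gram matrix of $1$ and $x/\ell$ on $(0,\ell]$ is comparable to $\ell I$, so $|b_j|\lesssim\epsilon\ell^{2m}$. Put $z^{m+1}=K(z^m-b)$. We apply Lemma \ref{lem:layer} to $z^m$ and $b$ separately. The linear terms cancel, and $h^{2m+2}\le\epsilon\ell^{2m+2}$. Thus $z^{m+1}$ is $\epsilon\ell^{2m+2}$ times a layer of width $\ell$, and $\ip{z^{m+1}}{Dw}=-\ip{z^m-b}w$. Define
\[
\zeta^c=z\otimes c+\sum_{k=1}^{m+1}z^k\otimes D_y^kc.
\]
Its trace is $c$ on the face $x=0$ and zero on the other faces.

Since $c$ vanishes near the boundary of the face, $D_y$ can be moved across the inner product. This and $\ip z1=0$ give $\ip{\zeta^c}1=0$. By \eqref{chain}, the sum in $\ip{\zeta^c}{\bD\phi}$ telescopes:
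\[
\ip{\zeta^c}{\bD\phi}=\ip R{D_y\phi},\qquad R=b\otimes D_y^mc+z^{m+1}\otimes D_y^{m+1}c.
\]
By \eqref{tang} and $m\ge1$, we have $\|R\|\lesssim\epsilon M\ell=\ell^{p+3}$. Likewise, the difference quotients of $R$ in the $y$ directions have norm $O(\ell^{p+2})$. The Cauchy--Schwarz inequality, applied directly or after summation by parts in $y$, proves \eqref{c2}.

\emph{Step 2: the bounds for $\rho$.} Put
\[
S=T^W-\zeta^c_t-|\beta|H^{-1}\be_1\otimes c,\qquad \rho=\bK S=\bK(T^W-\zeta^c_t),\qquad g=QS.
\]
Then \eqref{c1} holds. For $1\le k\le m+1$, the layer bounds for $z^k$, Lemma \ref{lem:layer} and $p\ge2$ give
\begin{equation}\label{zk}
h^{-1/2}\|z^k\|+h^{-3/2}|Kz^k|_1+h^{-2}\|Kz^k\|\lesssim\ell^{2k}\,(h/\ell).
\end{equation}
We estimate $\rho$ term by term with \eqref{commute}. By Lemmas \ref{lem:layer}--\ref{lem:trunc}, the terms $T^W$ and $z\otimes c_t$ contribute $O(h^q)$ to $\|\rho\|$ and $O(h^{p+3/2})$ to $|\rho|_1$. By \eqref{tang} and \eqref{zk}, the remaining terms contribute $O(h^{p+3}\ell^{-1/2})$ and $O(h^{p+5/2}\ell^{-1/2})$, which is no larger. The same argument applies to $\int\|\rho_t\|$ and $\int|\rho_t|_1$. This proves \eqref{c3}.

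\emph{Step 3: the bound for $g$.} Write $S=S_0+S_1$, where
\[
S_0=\eta\,\big(T^W-z\otimes c^*_t-|\beta|H^{-1}\be_1\otimes c^*\big),\qquad S_1=(1-\eta)T^W-\sum_{k=1}^{m+1}z^k\otimes D_y^kc_t.
\]
By \eqref{tang} and \eqref{zk}, $\|QS_1\|\lesssim\|S_1\|\lesssim h^{p+1/2}\ell^{1/2}$.

On each $x$-line, $S_0$ is $h^p$ times a layer and is orthogonal to $z$. The function $S_0+D_1K_1S_0$ is supported at the two ends of the line. Taking inner products with $z$ and $\tilde z$ shows that it is zero at $x=0$ and exponentially small at $x=1$. By Lemma \ref{lem:layer},
\[
K_1S_0=h^{p+2}g^\sharp+\alpha(y)(1-x),\qquad \alpha=\eta\ip{T^W}x=O(h^s).
\]
Both $g^\sharp$ and $\alpha$ are $\eta$ times functions that are smooth in $y$. Set
\[
\rho_0=h^{p+2}g^\sharp+\alpha(y)(1-x)e^{-x/\sqrt h}\in V_0.
\]
Since $Q\bD\rho_0=0$ and $D_1(1-x)=0$,
\[
\|QS_0\|\lesssim\|S_0+D_1\rho_0\|+\|D_y\rho_0\|\lesssim h^{s-3/4}+\ell^{-3/2}\big(h^{p+5/2}+h^{s+1/4}\big).
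\]
The right side is $O(h^{p+1/2}\ell^{1/2})$. For $p\ge3$ this follows from $s=p+3$ and $h\le\ell$. For $p=2$ it follows from $s=4$ and $\ell\gtrsim h^{6/7}\ge h^{7/8}$. This proves \eqref{c4}.
\end{proof}

By \eqref{err} and \eqref{c1}, the corrected errors $\xi'=\xi-\rho$ and $\zeta'=\zeta-\zeta^c$ satisfy
\begin{equation}\label{err2}
\begin{gathered}
a(\xi'_t,\phi)=-\ip{\zeta'}{\bD\phi}-a(\rho_t,\phi)-\ip{\zeta^c}{\bD\phi},\qquad \ip{\xi_t}1=\ip{\zeta'}1,\\
\ip{\zeta'_t}w+|\beta|(\zeta',w)_\p=\ip{\bD\xi'+g+T^I}w,
\end{gathered}
\end{equation}
with $\xi'(0)=-\rho(0)$ and $\zeta'(0)=0$. We take $\phi=\xi'$ and $w=\zeta'$, and add the equations. By \eqref{bdry}, \eqref{c4} and \eqref{balance},
\[
|\ip g{\zeta'}|\le C\ell^{p+2}\omega^{1/2}\|\zeta'\|_\p\le\tfrac12|\beta|\,\|\zeta'\|_\p^2+C\|\zeta'\|^2+C\ell^{2p+4}.
\]
Using also \eqref{c2} and $h^{2p}\le\ell^{p+2}$, we find that $\mathcal E=|\xi'|_1^2+\|\zeta'\|^2+\ell^{2p+4}$ satisfies
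\[
\mathcal E_t+|\beta|\,\|\zeta'\|_\p^2\lesssim(1+\ell^{-p-2}|\rho_t|_1)\,\mathcal E.
\]
Gronwall's lemma, \eqref{c3} and \eqref{balance} now give
\begin{equation}\label{energy}
|\xi|_1+\|\zeta'\|+\Big(\omega\int_0^{t_f}\|\zeta'\|_\p^2\,dt\Big)^{1/2}\lesssim\ell^{p+2}.
\end{equation}
This is the first estimate in Theorem \ref{thm:md}.

\subsection{The $L^2$ estimate}\label{sec:dual}
We construct an approximate solution of the dual problem.

\begin{lemma}\label{lem:dual}
Let $\xi$ be a grid function and $t_0\in[0,t_f]$. There are a number $\bar\psi$ and grid functions $\phi(t)$ with the following properties:
\begin{enumerate}
\item[(a)] $\phi_t\in V_0$, $\phi_t(t_0)=0$, and $|\bar\psi|+\|\phi_t\|+\sum_i\|D_i\phi\|\lesssim1$;
\item[(b)] $e=\bD\phi-\phi_{tt}-\bar\psi$ is supported on the boundary, and $\|e\|\lesssim(h/\ell)^{p+1/2}$;
\item[(c)] $\frac12\|\xi\|\le\bar\psi\ip\xi1+a(\xi,\phi(t_0))+C\ell|\xi|_1$.
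\end{enumerate}
\end{lemma}
\begin{proof}
Expand $\xi$ in products of the grid functions $\cos(k_i\pi\,\cdot)$, $0\le k_i<n$, and let $\Psi$ be the part with $|k|\le1/\ell$. These products are orthogonal for the trapezoidal rule. They are eigenvectors of the second order Neumann difference Laplacian, with eigenvalues of modulus at least $4|k|^2$. By equivalence of norms, $\|\xi-\Psi\|\lesssim\ell|\xi|_1$ and $\|\Psi\|_{L^2(\Omega)}\lesssim\|\Psi\|$. With $\psi=\Psi/\|\Psi\|$, or $\psi=0$ if $\Psi=0$, we obtain
\[
\|\xi\|\le\ip\xi\psi+C\ell|\xi|_1.
\]

Let $\bar\psi=\int_\Omega\psi$, and let $\chi$ be the cosine polynomial with mean zero and $-\Delta\chi=\psi-\bar\psi$. It is $\ell$-regular, and $\p_n\chi=0$. Summation by parts gives
\[
\ip\xi\psi=\bar\psi\ip\xi1+a(\xi,\chi)+\ip\xi{\bD\chi-\Delta\chi}-(\xi,\p_h\chi)_\p.
\]
By Lemma \ref{lem:reg} and the trace inequality, the last two terms are $O(h/\ell)(\|\xi\|+\ell|\xi|_1)$. Since $h/\ell\to0$, (c) holds with $\chi$ in place of $\phi(t_0)$.

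Let $\chi^0$ solve $-\Delta\chi^0=\psi$ with zero Dirichlet data. Its sine series shows that $\|\chi^0\|_{H^2}\lesssim1$. The part $\chi^0_\ell$ with frequencies $|k|\le1/\ell$ is $\ell$-regular, and $\|\chi^0-\chi^0_\ell\|_{H^1}\lesssim\ell$.

The function $\Phi=\chi-\chi^0-\bar\psi x^2/2$ is harmonic, with $\|\Phi\|_{H^2}\lesssim1$. Let $\Phi_\ell$ be $\Phi$ composed with the contraction by the factor $1-\ell$ about the center of $\Omega$. Then $\Phi_\ell$ is harmonic. It is $\ell$-regular by the interior estimates for harmonic functions, and integration along the contraction gives $\|\Phi-\Phi_\ell\|_{H^1}\lesssim\ell$. By Lemma \ref{lem:reg},
\[
|\chi-\chi^0_\ell-\bar\psi x^2/2-\Phi_\ell|_1\lesssim\ell,\qquad \|\bD\Phi_\ell\|\lesssim(h/\ell)^{p+1/2}.
\]

Put $w=\bK\bD\Phi_\ell$. Then $\chi^0_\ell-w\in V_0$ and $\|\bL w\|+\|\bL\chi^0_\ell\|\lesssim1$. Define
\[
\phi(t)=\Phi_\ell+w+\bar\psi x^2/2+\phi^0(t),\qquad \phi^0(t)=\cos\big((t-t_0)\bL^{1/2}\big)\,\Pi(\chi^0_\ell-w).
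\]
Property (a) follows from Lemmas \ref{lem:ineq} and \ref{lem:reg}. Since $e=Q\bD\Phi_\ell+(\bD+\bL)\phi^0$, so does (b). Finally, $|(I-\Pi)(\chi^0_\ell-w)|_1\le\ell\|\bL(\chi^0_\ell-w)\|$. Hence $|\chi-\phi(t_0)|_1\lesssim\ell$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:md}]
Apply Lemma \ref{lem:dual} to $\xi(t_0)$ and set
\[
Y(t)=\bar\psi\ip\xi1+a(\xi',\phi)+\ip{\zeta'}{\phi_t}.
\]
Because $\phi_t$ and $\rho_t$ lie in $V_0$, equations \eqref{err2} give
\[
Y_t=-\ip{\zeta'}e+\ip{\rho_t}{\bD\phi}-\ip{\zeta^c}{\bD\phi}+\ip{T^I}{\phi_t}.
\]
By \eqref{bdry}, \eqref{energy} and \eqref{balance},
\[
\int_0^{t_0}|\ip{\zeta'}e|\,dt\lesssim h^{1/2}(h/\ell)^{p+1/2}\omega^{-1/2}\ell^{p+2}=\ell^{p+3}.
\]
By \eqref{c2} and \eqref{c3}, the integrals of the other terms are $O(h^q+\ell^{p+3})$. Furthermore, $a(\rho,\phi)=-\ip\rho{\bD\phi}=O(h^q)$ at all times, and in particular $Y(0)=O(h^q)$. Property (c) and \eqref{energy} now give $\|\xi(t_0)\|\lesssim h^q+\ell^{p+3}$. This completes the proof, since $h^{p+5/2}\lesssim\ell^{p+3}$ by \eqref{balance}.
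\end{proof}

\subsection{Sharpness of the estimates}\label{sec:sharp}
\begin{theorem}\label{thm:sharp}
\textup{(a)} Let $d\ge2$ and $\mu\ne0$. For the plane wave $U=(x+t)^{p+2}/(p+2)!$,
\[
|\xi(t_f)|_1\gtrsim\ell^{p+2},\qquad \|\xi(t_f)\|\gtrsim\ell^{p+3}.
\]
\textup{(b)} Let $d\ge1$, and suppose that the interior stencil is not exact for degree $2p+2$. Then there is a smooth $U$ with $\max_t\|\xi\|\gtrsim h^{2p}$.
\end{theorem}

\begin{proof}
(a) Only the faces $x=0$ and $x=1$ carry a truncation error. On $x=0$, the function $\gamma$ is a constant of size $|\mu|h^{p+1}$, so $c^*$ depends only on $t$. Solving \eqref{ode} and using $1-e^{-X}\ge X/(1+X)$ for $X\ge0$, we get $|\int_0^{t_f}c^*dt|\gtrsim M$.

Let $\varphi(X,Y)=\operatorname{Re}\big[\alpha/(X+iY+1+i)\big]$, with $\alpha\in\mathbb C$ chosen so that $\p_X^p\p_Y\varphi(0,0)=1$. Let $\Lambda$ be a large constant, and put
\[
\lambda=\Lambda\ell,\qquad \Phi=\varphi(x/\lambda,y_2/\lambda),\qquad w=\bK\bD\Phi,\qquad \phi=\Phi+w.
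\]
Below, implicit constants do not depend on $\Lambda$ until we fix it, and $o(\cdot)$ refers to $h\to0$ with $\Lambda$ fixed.

The function $\lambda\Phi$ is harmonic and $\lambda$-regular. The grid function $\bD\phi=Q\bD\Phi$ is supported on the boundary, and
\begin{equation}\label{test}
\|\bD\Phi\|+\|\bD\phi\|+\|\bL w\|\lesssim\lambda^{-1}(h/\lambda)^{p+1/2}.
\end{equation}
Since $-w$ is the $a$-orthogonal projection of $\Phi$ onto $V_0$, we have $|w|_1+|\phi|_1\lesssim|\Phi|_1\lesssim1$. The explicit form of $\Phi$ and Lemma \ref{lem:ineq} then give $\|\p_h\phi\|_\p\lesssim\lambda^{-1/2}$.

By \eqref{err},
\begin{equation}\label{split}
-a(\xi(t_f),\phi)=\int_0^{t_f}\Big(\ip{\zeta^c}{\bD\Phi}+\ip{\zeta^c}{\bD w}+\ip{\zeta'}{\bD\phi}\Big)dt.
\end{equation}
By \eqref{bdry}, \eqref{energy} and \eqref{test}, the third term contributes $O(\Lambda^{-p-3/2}\ell^{p+2})$. By \eqref{c2}, Lemma \ref{lem:ineq} and \eqref{test}, the second contributes $o(\ell^{p+2})$.

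In the first term, the parts of $\zeta^c$ with $k\ge1$ have norm $O(M(h\ell)^{1/2}h/\ell)$, by \eqref{tang} and \eqref{zk}. By \eqref{test}, they contribute $o(\epsilon M)=o(\ell^{p+2})$. There remain the terms with $z$ and $\tilde z$. By \eqref{chain}, $\ip{z\otimes\eta}{\bD\Phi}=\ip{z\otimes\eta}{D_2\Phi}$. We expand in $x$, use Lemma \ref{lem:z}, and recognize a Riemann sum in $Y=y_2/\lambda$. The cut-off removes an interval of length $O(1/\Lambda)$ at $Y=0$, so
\[
\ip{z\otimes\eta}{\bD\Phi}=\mu\Big(\frac h\lambda\Big)^{p+1}\Big(\int_0^\infty\p_X^p\p_Y^2\varphi(0,Y)\,dY+O(\Lambda^{-1})+o(1)\Big).
\]
The integral equals $-1$. At $x=1$ the same expansion gives only $O(h^{p+1})$, because the derivatives of $\Phi$ are bounded for $x\ge1/2$. This contributes $O(Mh^{p+1})=o(\ell^{p+2})$.

For large $\Lambda$, the first term in \eqref{split} therefore has modulus at least a constant times $M(h/\lambda)^{p+1}=\Lambda^{-p-1}\ell^{p+2}$. We fix $\Lambda$ so large that it dominates the third term. Then
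\[
|a(\xi(t_f),\phi)|\gtrsim\ell^{p+2}.
\]
Since $|\phi|_1\lesssim1$, this proves the first lower bound.

For the second, summation by parts, \eqref{bdry} and \eqref{test} give
\[
|a(\xi,\phi)|\lesssim\big(h^{1/2}\|\bD\phi\|+\|\p_h\phi\|_\p\big)\|\xi\|_\p\lesssim\ell^{-1/2}\|\xi\|_\p.
\]
The trace inequality and Theorem \ref{thm:md} give $\|\xi\|_\p^2\lesssim\ell^{p+2}\|\xi\|$. Hence $\ell^{2p+4}\lesssim\ell^{p+1}\|\xi(t_f)\|$, as claimed.

(b) Let $U\ne0$ be independent of $t$ and compactly supported in the interior of $\Omega$, with $F=-\Delta U$. Put $w=\bD U$. Taking $\phi=U$ in \eqref{err} gives $\ip{\xi_t}w=\ip\zeta w$. Therefore
\[
\ip{\xi_{tt}}w=\ip\xi{\bD w}+\ip Tw,\qquad \|w\|+\|\bD w\|\lesssim1.
\]
The quantity $h^{-2p}\ip Tw$ tends to a nonzero multiple of $\int_\Omega\Delta U\sum_i\p_i^{2p+2}U$, and this integral is nonzero by Plancherel's theorem. Integration against a bump function in $t$ gives $h^{2p}\lesssim\max_t\|\xi\|$.
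\end{proof}

Both standard operators have $\mu\ne0$. On the square or the cube, the fourth order method thus has exactly the rates $25/7$ for $\beta=0$ and $4$ for $\beta<0$. The sixth order method has exactly the rates $14/3$ and $16/3$.

\section{Comparison with numerical experiments}
We report no new simulations, but the one dimensional experiments in \cite[Section 5.1]{WAK} provide a quantitative check. They use the pseudoinverse of $A$, and hence the unweighted constraint. The solution is $U=\cos(10x+1)\cos(10t+2)$ on $[-\pi/2,\pi/2]$, and $t_f=2$. On this interval, the formulas of Theorem \ref{thm:unw} acquire a factor $1/\pi$, because $1/n\approx h/\pi$.

For $p=2$ we have $J=-2\cdot10^4\cos(1)\cos(10t+2)$. For $\beta=0$, Theorem \ref{thm:unw} predicts the leading error $\sqrt\pi\,|\kappa(2)|\approx401\,h^3$, with no fitted constant.
\begin{center}
\begin{tabular}{llll}
\hline
$n$ & 401 & 801 & 1601\\ \hline
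predicted & $1.94\times10^{-4}$ & $2.43\times10^{-5}$ & $3.03\times10^{-6}$\\
reported in \cite{WAK} & $1.93\times10^{-4}$ & $2.42\times10^{-5}$ & $3.03\times10^{-6}$\\ \hline
\end{tabular}
\end{center}

For $p=3$, this particular solution has $J\equiv0$, because it is periodic over the interval. Theorems \ref{thm:1d} and \ref{thm:unw} then guarantee the rates $5$ for $\beta=0$ and $5.5$ for $\beta<0$, which are the rates observed in \cite{WAK}. For a solution with $J\not\equiv0$, the rates with the unweighted constraint are only $4$ and $5$. With the weighted constraint, the rate is $5.5$ in both cases.

\section{Conclusion}
We have determined the convergence rates of the energy-based SBP-SAT method for the Dirichlet problem, for all orders $2p\ge4$ and all dimensions. In one dimension, weighting the mean value constraint with $H$ gives the rate $\min(2p,p+5/2)$ without dissipation. In higher dimensions the corners limit the accuracy. The conservative method then falls short of the rate $p+2$ by $3/(2p+3)$, and any fixed amount of dissipation restores that rate.

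The corner estimates are sharp when $\mu\ne0$. For an operator with $\mu=0$, the upper bounds remain valid, but we have not determined the exact rates. Variable coefficients and grid interfaces are not covered by our analysis.

\end{document}
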